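\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\simp}{\operatorname{simpl}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\test}{\textsf{test}}

\title{Approximating the Fr\'echet Distance for Realistic Curves\\
by Starting at Unit Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Driemel, Har-Peled and Wenk that the
Fr\'echet distance of two polygonal curves can be $(1+\eps)$-approximated in
time near linear in their relative free space complexity. For $c$-packed curves
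with $n$ vertices, this time is $O(cn/\eps+cn\log n)$. The proof starts from
the observation that traversing any two polygonal curves at unit speed
approximates their Fr\'echet distance within a factor of $2n$. The algorithm
then lowers this estimate until a decision procedure tells it to stop. It needs
no critical values, no distance selection and no binary search.
\end{abstract}

\section{Introduction}

Two walkers traverse two curves from start to finish without ever moving
backwards. The Fr\'echet distance of the curves is the length of the shortest
leash that can join the walkers throughout, if they coordinate their speeds.
Approximation algorithms for it usually have two parts: a procedure that
roughly compares the distance with a given value, and a search for the right
value. In the algorithm of Driemel, Har-Peled and Wenk \cite{DHW12}, most of
the work goes into the search, because the order of magnitude of the answer is
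not known in advance. We show that walkers who do not coordinate at all already
reveal it well enough.

\paragraph{Previous results.}
Alt and Godau \cite{AG95} compute the Fr\'echet distance of polygonal curves
with $n$ vertices in $O(n^2\log n)$ time. Driemel et al.\ apply the decision
procedure of Alt and Godau to simplified curves. Their main theorem
\cite[Theorem~3.16]{DHW12} gives a $(1+\eps)$-approximation in
$O(\NN(\eps)+\NN(1)\log n)$ time, where $\NN$ is the relative free space
complexity (Definition~\ref{def:N}). For $c$-packed curves this is
$O(cn/\eps+cn\log n)$ \cite[Theorem~4.5]{DHW12}. Their search combines a
well-separated pair decomposition, a geometric analysis of the events at which
the free space changes, and several binary searches. Bringmann and K\"unnemann
\cite{BK17} improved the dependence on $\eps$, using that search as a black box.

Closest to our proof is the work of Conradi, van der Hoog, van der Horst and
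Ophelders \cite{CHHO25}. They obtain $O((cn/\eps)\log(n/\eps))$ time even if
only one curve is $c$-packed, by searching downwards from an overestimate of
the distance. The overestimate is imported. It is either a polynomial one, such
as the $O(n)$-approximation that Colombe and Fox \cite{CF21} compute in
$O(n\log n)$ time by a rather involved algorithm, or the
$2^{O(n)}$-approximation given by the greedy algorithm of Bringmann and Mulzer
\cite{BM16}, which is too coarse for a plain downward scan.

Recently, Blank, Driemel, Har-Peled and Richter \cite{BDHR26} removed the
$\log n$ factor for $c$-packed curves. They decompose the parameter space into
rectangles and propagate a lazily updated front through them. Their running
time for these curves is better than the one proved here. Our aim is a simple
proof.

\paragraph{The input model.}
Following \cite{DHW12}, call a curve \emph{$c$-packed} if no ball of any radius
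$r$ contains more than $cr$ of its length. Portions that are traversed
repeatedly count repeatedly. We assume $c\ge1$. The algorithm accepts arbitrary
polygonal curves and is not told $c$.

\paragraph{Our results.}
We prove both of the above theorems of \cite{DHW12}, as Theorems~\ref{thm:main}
and~\ref{thm:packed}. The main step is Lemma~\ref{lem:unit}. Two prefixes at
Fr\'echet distance at most $\Delta$ differ in length by at most $2n\Delta$, and
so the unit-speed traversal is an $O(n)$-approximation. After this, the search
is a two-line loop. We also bound $\NN$ for $c$-packed curves directly, without
proving that their simplifications are packed. Table~\ref{tab:compare} compares
the two proofs. We use only the standard facts of Section~\ref{sec:frechet}
without proof.

\begin{table}[t]
\centering
\begin{tabular}{|p{0.6\linewidth}|p{0.3\linewidth}|}
\hline
Step in \cite{DHW12} & Here\\
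\hline\hline
Simplification and decision (Lemmas 2.3, 3.1, 3.5)
 & Kept (Lemmas \ref{lem:simp}, \ref{lem:reach}, \ref{lem:test})\\
\hline
Distance selection, monotonicity events, search over vertex-edge events,
stability of simplifications (Lemmas 3.9--3.11, 3.13)
 & Unit-speed traversal (Lemma~\ref{lem:unit})\\
\hline
Three-way decider, interval search, main search, refinement
(Lemmas 3.6, 3.7, 3.12, 3.14, 3.15)
 & One downward scan (Lemmas \ref{lem:correct}, \ref{lem:time})\\
\hline
Length under simplification, $6c$-packedness, charging (Lemmas 4.2--4.4)
 & Charging only (Lemma~\ref{lem:packed})\\
\hline
\end{tabular}
\caption{The original proof and the present one.}
\label{tab:compare}
\end{table}

Several ingredients are borrowed. The decision procedure and the charging of a
cell to its shorter edge are from \cite{DHW12}. So is the geometric decrease of
the error parameter, which was used earlier by Aronov and Har-Peled
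\cite{AH08}. The downward scan is from \cite{CHHO25}, and counting pieces of
the original curve in a ball appears in \cite{BK17}. Our comparison of lengths
is the classical inscribed-polygon argument for the semicontinuity of length.
Cohen-Steiner and Edelsbrunner \cite{CE07} prove a related inequality in terms
of total curvature. Our contribution is to apply this comparison to all
prefixes, and to use the resulting estimate in place of the search machinery
of \cite{DHW12}.

As a by-product, $\log n$ improves to $\log\log n$ (Remark~\ref{rem:loglog}).
We claim no priority for a doubly logarithmic search. A factor
$\log(\eps^{-1}\log n)$ already occurs in the $(3+\eps)$-approximation of van
der Horst and Ophelders \cite{HO26}, whose starting estimate we have not
compared with ours.

\paragraph{Organization.}
Section~\ref{sec:prelims} recalls the free space diagram and curve
simplification. Section~\ref{sec:alg} presents the algorithm and proves the
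general theorem. Section~\ref{sec:packed} treats $c$-packed curves, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notations and Definitions}

A polygonal curve with $k\ge2$ vertices is a continuous map $[1,k]\to\R^d$ that
is affine between consecutive integers. The input consists of two such curves
$\pi$ and $\sigma$, with $n$ vertices in total. We write $\norm{\pi}$ for the
length of $\pi$, and $B(p,r)$ for the closed Euclidean ball with center $p$ and
radius $r$. The dimension $d$ is fixed, and we compute on a real RAM with
square roots.

\subsection{Fr\'echet Distance and the Free Space Diagram}
\label{sec:frechet}

The product of the domains of two curves is a rectangle. It is divided into
closed unit squares, the \emph{cells}, one for each pair of edges. A
\emph{matching} is a continuous path from the lower left corner of the rectangle
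to the upper right corner that is nondecreasing in both coordinates. Each point
of the path pairs a point of one curve with a \emph{partner} on the other. The
\emph{width} of the matching is the largest distance between partners. The
\emph{Fr\'echet distance} $\dF$ is the minimum width of a matching, and we put
\[
  \Delta=\dF(\pi,\sigma).
\]
It is standard that the minimum is attained, that it agrees with the definition
by bijective reparameterizations, and that $\dF$ satisfies the triangle
inequality; see \cite{AG95}. The last fact is constructive. Two piecewise
linear matchings that share a curve are composed in linear time by merging
their breakpoints along that curve, and the widths at most add.

For $\delta>0$, a point of the rectangle is \emph{free} if the two
corresponding points are within distance $\delta$. The free points of a cell
form a convex set, since there the distance is the norm of an affine function.
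A point is \emph{reachable} if a nondecreasing path of free points leads to it
from the lower left corner. Let $N_{\le\delta}(\pi,\sigma)$ be the number of
cells that contain a reachable point.

\subsection{Curve Simplification}

Let $\mu>0$. Keep the first vertex of $\pi$. Going through the other vertices
in order, keep each one whose distance from the most recently kept vertex is at
least $\mu$. Keep the last vertex in any case. The kept vertices form the curve
$\simp(\pi,\mu)$, which is computed in linear time. All its edges, except
possibly the last, have length at least $\mu$. The subcurve of $\pi$ that an
edge replaces is the \emph{piece} of that edge.

\begin{lemma}\label{lem:simp}
Every edge of $\simp(\pi,\mu)$ is within Fr\'echet distance $\mu$ of its piece.
Hence $\dF(\pi,\simp(\pi,\mu))\le\mu$.
\end{lemma}

\begin{proof}
Let $pq$ be the edge and $rq$ the last edge of its piece. The vertices of the
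piece from $p$ to $r$ lie in $B(p,\mu)$, and so do the edges between them. One
walker waits at $p$ while the other follows the piece to $r$. Then both move
linearly to $q$, arriving together, so their distance shrinks from
$\norm{p-r}\le\mu$ to zero. Concatenating these matchings gives the second claim.
\end{proof}

\section{The Approximation Algorithm}
\label{sec:alg}

\subsection{Computing the Reachable Free Space}

\begin{lemma}\label{lem:reach}
In $O(1+N_{\le\delta}(\pi,\sigma))$ time, one can decide whether
$\dF(\pi,\sigma)\le\delta$ and, if so, find a matching of width at most
$\delta$ that consists of $O(n)$ segments.
\end{lemma}

\begin{proof}
We run the dynamic program of \cite{AG95}, skipping the cells it never enters.
The lower left corner, if free, is the only \emph{entry} of the first cell. The
\emph{exits} of a cell are the free points of its top and right sides that
dominate some entry in both coordinates. By convexity, these are exactly the
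points of those sides that can be reached from an entry within the cell. They
form an interval on each of the two sides, computed in constant time. The two
intervals become entries of the upper and the right neighbor, respectively.
Every matching runs through a sequence of cells, each the upper or right
neighbor of the previous one. So the answer is yes if and only if the upper
right corner is an exit of the last cell. Tracing back then gives a matching
with one segment per traversed cell.

Process the rows from bottom to top, each from left to right. A row produces
the sorted list of the cells that it enters in the next row. After a cell, go
to its right neighbor if an entry was passed to it, and otherwise to the next
unprocessed cell in the list of the current row. Stop when a row has an empty
list. Each step takes constant time and handles a new cell that contains a
reachable point.
\end{proof}

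\subsection{The Approximate Decision Procedure}

\begin{defn}[\cite{DHW12}]\label{def:N}
For $0<\eta\le1$, the \emph{relative free space complexity} of $\pi$ and
$\sigma$ is
\[
  \NN(\eta)=\max_{\delta>0}\,
  N_{\le\delta}\bigl(\simp(\pi,\eta\delta),\simp(\sigma,\eta\delta)\bigr).
\]
\end{defn}

Running times are stated under the standing assumptions of
\cite[Definition~3.3 and Remark~3.4]{DHW12}. These are $\NN(\eta)=\Omega(n)$ and
\begin{itemize}
\item[(P1)] $\NN(\eta/a)=O(\NN(\eta))$ for every constant
$a\ge1$,\footnote{This includes $\eta=1$, as it does in the proof of
\cite[Lemma~3.15]{DHW12}.}
\item[(P2)] $\NN(\eta)\le\NN(\eta/2)/2$ for $\eta<1$.
\end{itemize}
We use $\NN$ only as an upper bound on numbers of cells. It may therefore be
replaced throughout by any upper bound that has these properties, and this is
how the theorem is applied.

Let $\test(\delta,\eta)$ be the procedure that computes
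$\pi'=\simp(\pi,\eta\delta)$ and $\sigma'=\simp(\sigma,\eta\delta)$, and uses
Lemma~\ref{lem:reach} to answer whether $\dF(\pi',\sigma')\le\delta$.

\begin{lemma}\label{lem:test}
The call $\test(\delta,\eta)$ takes $O(\NN(\eta))$ time. If it answers yes,
then $\Delta\le(1+2\eta)\delta$, and it provides a matching of at most this
width. If it answers no, then $\Delta>(1-2\eta)\delta$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:simp} and the triangle inequality give
$|\Delta-\dF(\pi',\sigma')|\le2\eta\delta$. The matching is composed from those
of Lemmas~\ref{lem:simp} and~\ref{lem:reach}. The time is
$O(n+N_{\le\delta}(\pi',\sigma'))=O(\NN(\eta))$.
\end{proof}

\subsection{Estimating the Fr\'echet Distance}

In the \emph{unit-speed matching}, the two walkers start together and move at
speed one. Whoever finishes first waits for the other.

\begin{lemma}\label{lem:unit}
For any two polygonal curves, the width $W$ of the unit-speed matching
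satisfies $\Delta\le W\le2n\Delta$. It can be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
Let $\pi_s$ and $\sigma_s$ be the positions of the walkers at time $s\ge0$.
Fix a matching of width $\Delta$, and suppose that at some moment it has
covered length $s$ of $\pi$ and length $t$ of $\sigma$. Let $p_0,\dots,p_k$ be
the vertices of the covered prefix of $\pi$, where $p_k=\pi_s$ and $k\le n-1$.
They have partners $q_0,\dots,q_k$ that appear in this order on the covered
prefix of $\sigma$. Therefore
\[
  s=\sum_{i=1}^k\norm{p_i-p_{i-1}}
  \le\sum_{i=1}^k\bigl(\norm{q_i-q_{i-1}}+2\Delta\bigr)
  \le t+2(n-1)\Delta .
\]
By symmetry, $|s-t|\le2(n-1)\Delta$. As the walkers have speed at most one,
\[
  \norm{\pi_s-\sigma_s}
  \le\norm{\pi_s-\sigma_t}+\norm{\sigma_t-\sigma_s}
  \le\Delta+|s-t|\le2n\Delta .
\]
Every $s\in[0,\norm{\pi}]$ occurs at some moment, and we may assume
$\norm{\pi}\ge\norm{\sigma}$. Hence $W\le2n\Delta$. Also $W\ge\Delta$, because
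$W$ is the width of a matching.

To compute $W$, merge the two sorted lists of times at which the walkers reach
vertices. Between consecutive times, $\norm{\pi_s-\sigma_s}$ is convex in $s$.
So its maximum is attained at one of these at most $n$ times.
\end{proof}

\subsection{The Algorithm}

Let $0<\eps<1$. Put $\eta_0=1/8$, and let $\eta_1>\dots>\eta_m=\eps/10$ be all
the numbers below $1/8$ of the form $2^j\eps/10$ with $j=0,1,2,\dots$. Note
that $\eta_{i-1}\le2\eta_i$ for $1\le i\le m$.

\begin{center}
\fbox{\begin{minipage}{0.82\linewidth}
\begin{enumerate}
\item[(A)] Set $U\leftarrow W$ (Lemma~\ref{lem:unit}). If $U=0$, return $0$.
\item[(B)] For $\eta=\eta_0,\eta_1,\dots,\eta_m$:\\
\hspace*{1.5em}while $\test\bigl((1-3\eta)U,\eta\bigr)$ answers yes, set
$U\leftarrow(1-\eta)U$.
\item[(C)] Return $U$.
\end{enumerate}
\end{minipage}}
\end{center}

We call the while loop with $\eta=\eta_i$ \emph{round} $i$. If $W=0$, the
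answer is exact. So assume $W>0$, which implies $\Delta>0$ by
Lemma~\ref{lem:unit}.

\subsubsection{Correctness}

\begin{lemma}\label{lem:correct}
The algorithm always holds a matching of width at most $U$, so $U\ge\Delta$.
Round $i$ terminates with $\Delta>(1-5\eta_i)U$. The output satisfies
$\Delta\le U\le(1+\eps)\Delta$.
\end{lemma}

\begin{proof}
The first claim holds after step (A). By Lemma~\ref{lem:test}, a yes provides a
matching of width at most $(1+2\eta)(1-3\eta)U\le(1-\eta)U$, so the claim
survives each update. As $U$ decreases geometrically within a round and
$\Delta>0$, every round ends with a no. This answer shows that
$\Delta>(1-2\eta)(1-3\eta)U\ge(1-5\eta)U$. After the last round,
$U<\Delta/(1-\eps/2)\le(1+\eps)\Delta$.
\end{proof}

\subsubsection{Running Time}

\begin{lemma}\label{lem:time}
Round $0$ makes $O(\log n)$ calls to \test, and every other round makes $O(1)$
calls. The total time is $O(\NN(\eps)+\NN(1)\log n)$.
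\end{lemma}

\begin{proof}
The quantity $\ln(U/\Delta)$ is never negative, and each yes in round $i$
lowers it by at least $\eta_i$. At the start of round $0$, it is at most
$\ln(2n)$ by Lemma~\ref{lem:unit}. At the start of round $i\ge1$,
Lemma~\ref{lem:correct} gives
\[
  \ln\frac U\Delta\le\frac U\Delta-1
  <\frac{5\eta_{i-1}}{1-5\eta_{i-1}}
  \le\frac{10\eta_i}{3/8}<27\eta_i .
\]
This bounds the numbers of calls. By (P2),
$\sum_{i=1}^m\NN(\eta_i)\le2\NN(\eps/10)$. The total time is thus
$O(n+\NN(1/8)\log n+\NN(\eps/10))$, and (P1) gives the claim.
\end{proof}

\paragraph{The Result.}
Lemmas~\ref{lem:correct} and~\ref{lem:time} prove the main theorem of
\cite{DHW12}.

\begin{theorem}\label{thm:main}
Let $\pi$ and $\sigma$ be polygonal curves in $\R^d$ with $n$ vertices in
total, and let $0<\eps<1$. A number $U$ with
$\dF(\pi,\sigma)\le U\le(1+\eps)\dF(\pi,\sigma)$, and a matching of width at
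most $U$, can be computed deterministically in $O(\NN(\eps)+\NN(1)\log n)$
time (see Definition~\ref{def:N} and the assumptions that follow it).
\end{theorem}

\begin{remark}\label{rem:loglog}
One binary search reduces $\log n$ to $\log\log n$. Put $U_k=(7/8)^kW$, and
maintain integers $a<b$ with $(3/8)U_b<\Delta\le U_a$. By
Lemma~\ref{lem:unit}, we can start with $a=0$ and $b=\lceil8\ln(2n)\rceil$. For
$k=\lfloor(a+b)/2\rfloor$, call $\test(5U_k/8,1/8)$. Set $a\leftarrow k$ on a
yes and $b\leftarrow k$ on a no, which keeps the invariant by
Lemma~\ref{lem:test}. After $O(\log\log n)$ calls we have $b=a+1$, and so
$U_a<4\Delta$. If step (B) starts from $U=U_a$, then round $0$ also makes only
$O(1)$ calls.
\end{remark}

\section{The Relative Free Space Complexity of
\texorpdfstring{$c$}{c}-packed Curves}
\label{sec:packed}

We apply packedness to the pieces of the original curves, so nothing needs to
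be known about the packedness of the simplifications.

\begin{lemma}\label{lem:packed}
If $\pi$ and $\sigma$ are $c$-packed and $0<\eta\le1$, then
$\NN(\eta)\le5cn/\eta$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and simplify both curves with $\mu=\eta\delta$. The last row and
the last column together have at most $n$ cells. Any other cell with a free
point belongs to two edges that have length at least $\mu$ and come within
distance $\delta$ of each other. Charge it to the shorter edge, breaking ties
arbitrarily.

Let $u$ be an edge of length $\ell\ge\mu$ with midpoint $z$, and let $v$ be an
edge of the other simplified curve that charges it. By Lemma~\ref{lem:simp},
the piece of $v$ has a point within distance $\ell/2+\delta+\mu$ of $z$. The
piece is at least as long as $v$, so it has a subarc of length $\ell$ that
contains this point. This subarc lies in $B(z,\,3\ell/2+\delta+\mu)$. Different
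edges $v$ give subarcs of the same $c$-packed curve whose parameter intervals
do not overlap. So the number of charges to $u$ is at most
\[
  \frac{c\,(3\ell/2+\delta+\mu)}{\ell}\le c\Bigl(\frac52+\frac1\eta\Bigr).
\]
In total, at most $n+cn(5/2+1/\eta)\le5cn/\eta$ cells have a free point.
\end{proof}

The bound $5cn/\eta$ is at least $n$ and satisfies (P1) and (P2), so
Theorem~\ref{thm:main} applies with it.

\begin{theorem}\label{thm:packed}
Let $\pi$ and $\sigma$ be $c$-packed polygonal curves in $\R^d$ with $n$
vertices in total, and let $0<\eps<1$. A $(1+\eps)$-approximation of
$\dF(\pi,\sigma)$ can be computed in $O(cn/\eps+cn\log n)$ time.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

The unit-speed matching confines the Fr\'echet distance of arbitrary polygonal
curves to $O(\log n)$ scales, which are few enough to be tried one after the
other. The events of the free space never have to be examined. Since
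Theorem~\ref{thm:main} is stated in terms of the same quantity $\NN$ as the
original, the bounds on $\NN$ that \cite{DHW12} gives for low density and
$\kappa$-bounded curves apply to this algorithm as well. We have not revisited
those bounds, nor the extension to closed curves.

\end{document}
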